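\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsfonts, amsmath, amssymb, array, hyperref}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\renewcommand{\l}{\lambda}
\newcommand{\s}{\sigma}
\renewcommand{\O}{\Omega}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Extremely primitive affine groups]{Unipotent radicals and extremely primitive affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An affine primitive group $V{:}H$ is extremely primitive if the stabilizer in $H$ of every nonzero vector is a maximal subgroup. In their work on the classification of these groups, Mann, Praeger and Seress left open an explicit list of candidates, in each of which $H$ is an almost simple group of Lie type. Burness and Thomas proved that no group on the list is extremely primitive, using extensive computer calculations and detailed information on maximal subgroups. We give a short proof of their theorem that needs neither. It rests on a single observation about the vectors fixed by the unipotent radical of a parabolic subgroup, which we derive from the Bruhat decomposition.
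\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

A finite non-regular primitive permutation group is called \emph{extremely primitive} if the stabilizer of a point is primitive on every one of its orbits on the remaining points. For an affine group $G = V{:}H$, this says precisely that $C_H(v)$ is a maximal subgroup of $H$ for every nonzero vector $v \in V$. The groups $\F_2^d{:}{\rm L}_d(2)$ with $d \geqslant 3$ are examples.

Mann, Praeger and Seress \cite{MPS} showed that only almost simple and affine groups can have this property, and the almost simple examples were found in \cite{BPS, BPS2, BT2}. In the affine case, and assuming Wall's conjecture on the number of maximal subgroups for almost simple groups, the analysis in \cite{MPS} leaves open only the groups in Table \ref{tab:cases}. These were eliminated by Burness and Thomas \cite{BT}. Later, Burness and Lee \cite{BL} removed the dependence on Wall's conjecture, by an argument that uses the result of \cite{BT}.

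In Table \ref{tab:cases} we write $L(\l)$ for the irreducible module with highest weight $\l$, realized over $\F_2$. Weights are given up to graph automorphisms, in terms of fundamental dominant weights $\l_i$ numbered as in \cite{Bou}. The modules are those of \cite[Table 1]{BT}, but we have adjusted a few labels. For $\O_8^{\pm}(2)$ we use the image $\l_3+\l_4$ of $\l_1+\l_3$ under triality, so that the weight is fixed by the usual symmetry defining $\O_8^{-}(2)$. For $E_7(2)$ and $E_8(2)$, the labels are those that match the stated dimensions in the numbering of \cite{Bou}.

Our aim is to give a new proof of the main theorem of \cite{BT}.

\begin{theorem}\label{t:main}
Suppose that $H$ is almost simple with socle $H_0$, and that $G = V{:}H$ is a primitive affine group with $V = \F_2^d$. If $(d,H_0,V)$ appears in Table \ref{tab:cases}, then $G$ is not extremely primitive.
\end{theorem}

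\begin{table}[ht]
\[
\begin{array}{cll} \hline
d & H_0 & V \\ \hline
40 & {\rm PSp}_{4}(9) & \mbox{Weil module} \\
40 & {\rm L}_{5}(2) & L(\l_1+\l_2), \; L(\l_1+\l_3) \\
48 & {\rm Sp}_{8}(2) & L(\l_3) \\
48 & \O_{8}^{\pm}(2) & L(\l_3+\l_4) \\
64 & {\rm Sp}_{12}(2) & L(\l_2) \\
70 & {\rm L}_{8}(2),\, {\rm U}_{8}(2) & L(\l_4) \\
100 & {\rm Sp}_{10}(2) & L(\l_3) \\
126 & {\rm L}_{9}(2) & L(\l_4) \\
\binom{k}{3} & {\rm L}_{k}(2),\; 7 \leqs k \leqs 14 & L(\l_3) \\
2^k & {\rm Sp}_{2k}(2),\, \O_{2k+2}^{+}(2),\; 5 \leqs k \leqs 8 & L(\l_k) \\
27 & E_6(2) & L(\l_1) \\
56 & E_7(2) & L(\l_7) \\
78 & E_6(2),\, {}^2E_6(2) & L(\l_2)  \\
132 & E_7(2) & L(\l_1) \\
248 & E_8(2) &  L(\l_8) \\ \hline
\end{array}
\]
\caption{The groups left open in \cite{MPS}}
\label{tab:cases}
\end{table}

For the classical groups, the proof in \cite{BT} counts the maximal subgroups of $H$ and their fixed vectors with the help of {\sc Magma}. For the exceptional groups, it finds a vector with a non-maximal stabilizer, drawing on known orbit classifications and lists of maximal subgroups.

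We treat all the groups with one criterion. Let $U$ be a Sylow subgroup of $H_0$ for the defining prime, and let $P$ be a proper parabolic subgroup containing $U$, with unipotent radical $Q$. We show in Section \ref{s:prel} that if $G$ is extremely primitive, then $C_V(Q)$ is the union of the images of $C_V(U)$ under $P$. When $V = L(\l)$, this forces the $P$-orbit of the highest weight vector to have length $2^a-1$ for some $a$, and it is easy to choose $P$ so that it does not (Section \ref{s:def}). For the Weil module, the criterion fails because $C_V(U) = 0$ and $C_V(Q) \ne 0$ for a suitable $P$ (Section \ref{s:weil}). The proof uses no machine computation and no classification of subgroups, and outer automorphisms need no separate treatment.

The double coset argument in Lemma \ref{l:bruhat} extends the proof, given by Guralnick and R\"{o}hrle in \cite[Lemma 2.1]{GR}, of the well known fact that unipotent radicals are weakly closed. Overgroups of unipotent radicals have been studied in their own right by Timmesfeld \cite{Tim}, and we claim no priority for the facts about them in Section \ref{s:prel}. We prove all that we need directly.

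\section{Preliminaries}\label{s:prel}

Throughout, $G = V{:}H$ is as in Theorem \ref{t:main} and $p$ is the defining characteristic of $H_0$. Thus $p=3$ if $H_0 = {\rm PSp}_4(9)$, and $p=2$ otherwise.

We recall the standard structure of $H_0$ (see \cite[Chapters 8 and 13]{Car} or \cite[Sections 2.3 and 2.6]{GLS}). It has a $(B,N)$-pair with Weyl group $W$ and irreducible root system $\Phi$. For ${\rm U}_8(2)$, $\O_8^-(2)$ and ${}^2E_6(2)$, this is the twisted root system, of type $C_4$, $B_3$ and $F_4$ respectively. Let $\D$ and $\Phi^+$ be the sets of simple and positive roots, let $\ell$ be the length function on $W$, and let $n_w \in N$ represent $w \in W$. The root subgroups $X_{\g}$ satisfy $n_wX_{\g}n_w^{-1} = X_{w\g}$, and we have the Bruhat decomposition $H_0 = \bigcup_{w} Bn_wB$. For $\b \in \D$, the group $\la X_{\b}, X_{-\b} \ra$ contains a representative of the reflection $s_{\b}$. It is isomorphic to ${\rm SL}_2(q)$ or ${\rm L}_2(q)$ for some power $q$ of $p$, so it is not a $p$-group.

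For $J \subseteq \D$, let $\Phi_J$ be the set of roots in the span of $J$, and set $W_J = \la s_{\b} : \b \in J \ra$. The corresponding parabolic subgroup and its unipotent radical are
\[
P_J = BW_JB, \qquad Q_J = O_p(P_J) = \la X_{\g} \,:\, \g \in \Phi^+ \setminus \Phi_J \ra.
\]
If $I \subseteq J$, then $P_I \leqs P_J$ and $Q_J \leqs Q_I$. The group $U = Q_{\emptyset}$ is a Sylow $p$-subgroup of $H_0$.

\begin{lem}\label{l:bruhat}
Let $I \subseteq J \subseteq \D$, and let $K$ be a subgroup of $H_0$ with $Q_I \leqs K$ and $K \not\leqs P_J$. Then some $P_I$-conjugate of $K$ contains $\la X_{\b}, X_{-\b} \ra$ for some $\b \in \D \setminus J$.
\end{lem}

\begin{proof}
By the Bruhat decomposition, $K$ meets $P_In_wP_I$ for some $w \in W \setminus W_J$. Choose such a $w$ of least length. Since $W_I \leqs W_J$, it also has least length in $W_IwW_I$. Conjugating $K$ by an element of $P_I$ changes neither the hypotheses nor the double cosets that $K$ meets, so we may assume that $K$ contains an element $g \in n_wP_I$.

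Choose $\b \in \D$ with $\ell(s_{\b}w) < \ell(w)$, so that $\g = -w^{-1}\b$ is a positive root. As $w$ has least length in $W_IwW_I$, we have $\b \notin I$ and $w(\Phi_I \cap \Phi^+) \subseteq \Phi^+$. But $w\g = -\b$ is negative, so $\g \notin \Phi_I$. Hence $X_{\b}$ and $X_{\g}$ both lie in $Q_I$, and
\[
X_{-\b} = n_wX_{\g}n_w^{-1} \leqs n_wQ_In_w^{-1} = gQ_Ig^{-1} \leqs K.
\]
Therefore $K$ contains $\la X_{\b}, X_{-\b} \ra$, and with it a representative $n$ of $s_{\b}$. Now $ng \in K \cap n_{s_{\b}w}P_I$, so $s_{\b}w \in W_J$ by the choice of $w$. Since $w \notin W_J$, it follows that $\b \notin J$.
\end{proof}

Taking $J = I$, we recover the weak closure of unipotent radicals in the following form.

\begin{cor}\label{c:weak}
Every $p$-subgroup of $H_0$ that contains $Q_I$ lies in $P_I$.
\end{cor}

\begin{prop}\label{p:max}
Let $J$ be a proper subset of $\D$, and let $M$ be a maximal subgroup of $H$ containing $Q_J$. Then $M$ contains a $P_J$-conjugate of $U$.
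\end{prop}

\begin{proof}
Set $K = M \cap H_0$, and choose $I \subseteq J$ of least size such that $K$ contains a $P_J$-conjugate of $Q_I$. After conjugating $M$ by an element of $P_J$, we have $Q_I \leqs K$. We must show that $I = \emptyset$, so suppose not. The Dynkin diagram of $\Phi$ is connected and $I \ne \D$, so there are adjacent simple roots $\a \in I$ and $\b \in \D \setminus I$. Put $P = P_{\D \setminus \{\b\}}$ and $Q = Q_{\D \setminus \{\b\}}$, noting that $Q \leqs Q_I \leqs K$.

First suppose that $K \not\leqs P$. By Lemma \ref{l:bruhat}, some $P_I$-conjugate $K_1$ of $K$ contains both $Q_I$ and a representative of $s_{\b}$. Let $\g \in \Phi_I \cap \Phi^+$ be a root in which $\a$ has nonzero coefficient. Distinct simple roots have non-positive inner product and $(\a,\b)<0$, so $(\g,\b)<0$. Thus $s_{\b}\g = \g + c\b$ with $c>0$, which gives $X_{s_{\b}\g} \leqs Q_I \leqs K_1$ and hence $X_{\g} \leqs K_1$. These subgroups $X_{\g}$, together with $Q_I$, generate $Q_{I \setminus \{\a\}}$. So $Q_{I \setminus \{\a\}} \leqs K_1$, contrary to the choice of $I$.

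Therefore $K \leqs P$, and so $Q \leqs O_p(K)$. Let $S$ be a Sylow $p$-subgroup of $H_0$ containing the $p$-group $Q_IO_p(K)$. Since $M$ normalizes $O_p(K)$, every $M$-conjugate of $S$ contains $Q$, and so lies in $P$ by Corollary \ref{c:weak}. These conjugates therefore generate a subgroup $D$ with $1<D<H_0$. As $H_0$ is simple, we have $M \leqs N_H(D) < H$, whence $M = N_H(D)$ and $S \leqs K$. Finally, $S \leqs P_I$ by Corollary \ref{c:weak}, so $S$ is $P_I$-conjugate to $U = Q_{\emptyset}$ by Sylow's theorem. This again contradicts the choice of $I$.
\end{proof}

We can now state the criterion on which the proof of Theorem \ref{t:main} is based.

\begin{cor}\label{c:key}
If $G$ is extremely primitive and $J$ is a proper subset of $\D$, then
\[
C_V(Q_J) = \bigcup_{x \in P_J} C_V(U)^x.
\]
\end{cor}

\begin{proof}
Each $P_J$-conjugate of $U$ contains $Q_J$, so the right hand side is contained in the left. Conversely, if $0 \ne v \in C_V(Q_J)$, then $C_H(v)$ is a maximal subgroup of $H$ containing $Q_J$. By Proposition \ref{p:max}, some $P_J$-conjugate of $U$ fixes $v$.
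\end{proof}

\section{Proof of Theorem \ref{t:main}: $H_0$ in characteristic $2$}\label{s:def}

Here $V = L(\l)$, where $\l$ is $2$-restricted. Write $H_0 = \bar{H}_{\s}/Z(\bar{H}_{\s})$, where $\bar{H}$ is a simply connected simple algebraic group and $\s$ is a Steinberg endomorphism. As usual, we identify the subsets of $\D$ with the $\s$-stable sets of nodes in the Dynkin diagram of $\bar{H}$. Let $J(\l)$ be the set of nodes $i$ such that $\l_i$ does not occur in $\l$. This set is $\s$-stable in every case in Table \ref{tab:cases}.

We use two standard facts about the restricted irreducible $\bar{H}$-module $V \otimes \bar{\F}_2$ (see \cite{Cur} and \cite[Section 2.8]{GLS}). The fixed space of the finite group $U$ is the $1$-dimensional highest weight space, and the stabilizer of this space in $\bar{H}$ is the standard parabolic subgroup corresponding to $J(\l)$. Since $V$ is a vector space over $\F_2$, it follows that
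\[
C_V(U) = \{0,v\}, \qquad C_{H_0}(v) = P_{J(\l)}
\]
for some nonzero $v \in V$. In particular, the $P_J$-orbit of $v$ has length
\[
n_J = |P_J : P_{J \cap J(\l)}|.
\]
This is the index of a parabolic subgroup in $L_J = \la X_{\g} : \g \in \Phi_J \ra$, namely the one obtained by deleting from $J$ the nodes $i$ for which $\l_i$ occurs in $\l$.

\begin{prop}\label{p:def}
If $p=2$, then $G$ is not extremely primitive.
\end{prop}

\begin{proof}
Suppose otherwise. By Corollary \ref{c:key}, $n_J+1 = |C_V(Q_J)|$ is a power of $2$ for every proper subset $J$ of $\D$. Choose $J$ as in Table \ref{tab:levi}, where the type of $L_J$ is read off from the Dynkin diagram.

In the first three rows, $n_J$ is respectively the number of complete flags in $\F_2^3$, and the numbers of totally isotropic $2$-spaces and $3$-spaces in the symplectic space $\F_2^6$. So $n_J+1$ is $22$, $316$ or $136$.

In all the other rows, $L_J$ has type $\O_{2m}^{\e}(2)$ with $m \geqslant 2$, where we use the identifications
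\[
\O_4^+(2) \cong {\rm L}_2(2)^2, \quad \O_4^-(2) \cong {\rm L}_2(4), \quad \O_6^+(2) \cong {\rm L}_4(2), \quad \O_6^-(2) \cong {\rm U}_4(2).
\]
The relevant parabolic subgroup of $L_J$ is the stabilizer of a singular $1$-space in the natural orthogonal module (up to triality, if $L_J$ has type $\O_8^+(2)$). Hence
\[
n_J + 1 = (2^m-\e)(2^{m-1}+\e)+1 = 2^{m-1}(2^m+\e).
\]
In no case is $n_J+1$ a power of $2$, and we have a contradiction.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{llllr} \hline
H_0 & \l & J & \mbox{Type of $L_J$} & n_J \\ \hline
{\rm L}_5(2) & \l_1+\l_2 & \{1,2\} & {\rm L}_3(2) & 21 \\
{\rm Sp}_8(2) & \l_3 & \{2,3,4\} & {\rm Sp}_6(2) & 315 \\
{\rm Sp}_{2k}(2) & \l_k & \{k-2,k-1,k\} & {\rm Sp}_6(2) & 135 \\ \hline
{\rm L}_5(2) & \l_1+\l_3 & \{1,3\} & \O_4^+(2) & 9 \\
\O_8^+(2) & \l_3+\l_4 & \{3,4\} & \O_4^+(2) & 9 \\
\O_8^-(2) & \l_3+\l_4 & \{3,4\} & \O_4^-(2) & 5 \\
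{\rm Sp}_{12}(2) & \l_2 & \{1,2,3\} & \O_6^+(2) & 35 \\
{\rm Sp}_{10}(2),\, {\rm L}_k(2) & \l_3 & \{2,3,4\} & \O_6^+(2) & 35 \\
{\rm L}_8(2),\, {\rm L}_9(2) & \l_4 & \{3,4,5\} & \O_6^+(2) & 35 \\
{\rm U}_8(2) & \l_4 & \{3,4,5\} & \O_6^-(2) & 27 \\
\O_{2k+2}^+(2) & \l_k & \{k-2,\ldots,k+1\} & \O_8^+(2) & 135 \\
E_6(2) & \l_2 & \{2,3,4,5\} & \O_8^+(2) & 135 \\
{}^2E_6(2) & \l_2 & \{2,3,4,5\} & \O_8^-(2) & 119 \\
E_6(2),\, E_7(2) & \l_1 & \{1,\ldots,5\} & \O_{10}^+(2) & 527 \\
E_7(2) & \l_7 & \{2,\ldots,7\} & \O_{12}^+(2) & 2079 \\
E_8(2) & \l_8 & \{2,\ldots,8\} & \O_{14}^+(2) & 8255 \\ \hline
\end{array}
\]
\caption{The choice of $J$ in Proposition \ref{p:def}, with $k$ as in Table \ref{tab:cases}}
\label{tab:levi}
\end{table}

\section{Proof of Theorem \ref{t:main}: $H_0 = {\rm PSp}_4(9)$}\label{s:weil}

Only the first row of Table \ref{tab:cases} remains. We work in ${\rm Sp}_4(9)$, whose $3$-subgroups map isomorphically into $H_0$. For a symmetric $2 \times 2$ matrix $b = (b_{ij})$ and an upper unitriangular $2 \times 2$ matrix $g$, both over $\F_9$, set
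\[
u(b) = \begin{pmatrix} I & b \\ 0 & I \end{pmatrix}, \qquad
t(g) = \begin{pmatrix} g & 0 \\ 0 & g^{-T} \end{pmatrix}.
\]
We may take $U$ to be the group generated by these elements. If $P_J$ is the stabilizer of the $1$-space spanned by the first basis vector, then $Q_J$ is generated by all the $t(g)$ and those $u(b)$ with $b_{22}=0$.

We recall the construction of the Weil modules (see \cite{Ger, GMST}). For each nontrivial additive character $\psi$ of $\F_9$, there is a representation of ${\rm Sp}_4(9)$ on the space of complex functions of a row vector $x \in \F_9^2$, in which
\[
(u(b)f)(x) = \psi(xbx^T)f(x), \qquad (t(g)f)(x) = f(xg).
\]
The odd functions, that is, those with $f(-x) = -f(x)$, form a $40$-dimensional submodule $Y$. For a suitable $\psi$, the Brauer character of $V$ is the restriction of the character of $Y$ to the elements of odd order. Averaging this character over a $3$-subgroup $X$ gives
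\begin{equation}\label{e:fix}
\dim C_V(X) = \dim C_Y(X).
\end{equation}

\begin{prop}\label{p:weil}
If $H_0 = {\rm PSp}_4(9)$, then $G$ is not extremely primitive.
\end{prop}

\begin{proof}
If $x \ne 0$, then $xbx^T$ takes every value in $\F_9$ as $b$ varies. So a function fixed by every $u(b)$ vanishes away from $0$. An odd function also vanishes at $0$, and thus $C_Y(U)=0$.

Now let $f \in Y$ take the values $\pm 1$ at the points $\pm(0,1)$ and vanish elsewhere. Each of these two points $x$ satisfies $xbx^T = b_{22}$ and $xg = x$ for all upper unitriangular $g$. Hence $Q_J$ fixes $f$.

By \eqref{e:fix}, we have $C_V(U) = 0$ and $C_V(Q_J) \ne 0$, and the result follows from Corollary \ref{c:key}.
\end{proof}

Propositions \ref{p:def} and \ref{p:weil} together prove Theorem \ref{t:main}.

\end{document}
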